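\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\scn}{\mathrm{sc}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}
\title{A Short Proof of the Absence of Singular Continuous Spectrum\\
for the Electronic Black Box Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent{\bf Abstract.}
We give a short proof of the theorem of Grech, Jak\v{s}i\'c and Westrich that the
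electronic black box Hamiltonian has no singular continuous spectrum for almost
every coupling. Their statement fails in one degenerate case. We identify this
case exactly and prove the theorem in all others.
\end{quote}

\section{Introduction and Main Results}

Let $H_\ell$, $H_S$, $H_r$ be self-adjoint operators on Hilbert spaces
$\cH_\ell$, $\cH_S$, $\cH_r$, with $\dim\cH_S<\infty$. They describe a sample $S$
placed between two reservoirs. The index $j$ will always run over $\{\ell,r\}$.
Fix non-zero vectors $\chi_j\in\cH_j$ and $\delta_j\in\cH_S$. On
$\cH:=\cH_\ell\oplus\cH_S\oplus\cH_r$ we study
\begin{equation}\label{H}
H_{\lambda,\nu}:=H_0
+\lambda\big[(\chi_\ell,\cdot\,)\delta_\ell+(\delta_\ell,\cdot\,)\chi_\ell\big]
+\nu\big[(\chi_r,\cdot\,)\delta_r+(\delta_r,\cdot\,)\chi_r\big],
\qquad\lambda,\nu\in\rr,
\end{equation}
where $H_0:=H_\ell\oplus H_S\oplus H_r$. This is the one-particle Hamiltonian of
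the electronic black box model. The derivations of the Landauer--B\"uttiker
formula in \cite{AJPP,N} assume that it has no singular continuous spectrum.
Grech, Jak\v{s}i\'c and Westrich \cite{GJW} gave conditions for this to hold, and
the purpose of this note is to simplify the proof of their main result.

We keep the two standing assumptions of \cite{GJW}. First, the four vectors
$\chi_j,\delta_j$ form a cyclic family for $H_0$. We may therefore take
$\cH_j=L^2(\rr,\mu_j)$, with $\mu_j$ a finite measure, $\chi_j=1$, and $H_j$ the
multiplication by the variable. Second,
\begin{equation}\label{connected}
(\delta_\ell,(H_S-E)^{-1}\delta_r)\not\equiv0 .
\end{equation}

Lebesgue measure is denoted by $\cL$, and \emph{a.e.} refers to it. We use three
textbook facts about the upper half-plane $\cc_+$ (see, e.g., \cite{J}). In the
first two, $\mu\neq0$ is a finite positive measure on $\rr$ and
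$F(z)=\int(x-z)^{-1}d\mu(x)$ is its Borel transform.
\begin{enumerate}
\item For a.e.\ $E$, the limit $F(E+i0)$ exists and is finite and non-zero.
\item The singular part of $\mu$ is carried by
$\{E\,|\,\lim_{\epsilon\searrow0}\Im F(E+i\epsilon)=\infty\}$.
\item If $v\ge0$ is harmonic on $\cc_+$, then $v(x+i0)$ exists a.e.\ and, by the
Poisson representation,
\[
\frac1\pi\int_\rr\frac{v(x+i0)}{1+x^2}\,dx\le v(i).
\]
\end{enumerate}
Let $g_j$ be the Borel transform of $\mu_j$. Let $\cM_0$ be the set of $E$ at
which both $g_\ell(E+i0)$ and $g_r(E+i0)$ exist and are finite and non-zero, and put
\[
\cM_j:=\{E\in\cM_0\,|\,\Im g_j(E+i0)>0\},\qquad\cM:=\cM_\ell\cup\cM_r .
\]
We write $\one_B^{\scn}[H_{\lambda,\nu}]$ for the singular continuous part of the
spectral projection on a Borel set $B$. The first result is the easy one. It is
Theorem 1.1 of \cite{GJW}, which we need, and state, only for non-zero couplings.

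\begin{theorem}\label{easy}
If $B\setminus\cM$ is countable and $\lambda\nu\neq0$, then
$\one_B^{\scn}[H_{\lambda,\nu}]=0$.
\end{theorem}

The main result of \cite{GJW}, Theorem 1.2 there, asserts the same conclusion for
a.e.\ $(\lambda,\nu)$ as soon as $\cL(B\setminus\cM)=0$. One case has to be
excluded. Call $B$ \emph{obstructed} if $\delta_\ell$ and $\delta_r$ are parallel
and, in addition, the restrictions to $B$ of the singular continuous parts
$\mu_{\ell,\scn}$ and $\mu_{r,\scn}$ are not mutually singular. If
$\delta_\ell,\delta_r$ are linearly independent, no set is obstructed.

\begin{theorem}\label{main}
Let $B\subset\rr$ be a Borel set with $\cL(B\setminus\cM)=0$.
\begin{enumerate}
\item[\rm(1)] If $B$ is not obstructed, then $\one_B^{\scn}[H_{\lambda,\nu}]=0$
for a.e.\ $(\lambda,\nu)$.
\item[\rm(2)] If $B$ is obstructed, then $\one_B^{\scn}[H_{\lambda,\nu}]\neq0$
for every $(\lambda,\nu)$.
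\end{enumerate}
\end{theorem}

\noindent{\bf Remark.} Thus the statement in \cite{GJW} is false for obstructed
sets, and Part (1) proves it in every case in which it is true. For a concrete
counterexample take $\cH_S=\cc$, $H_S=0$, $\delta_\ell=\delta_r=1$, let
$\mu_\ell=\mu_r$ be the Cantor measure, and let $B$ be the Cantor set. All
hypotheses of \cite{GJW} hold. However, for $(\lambda,\nu)\ne(0,0)$ the vectors
$\nu f\oplus0\oplus(-\lambda f)$ form a reducing subspace on which
$H_{\lambda,\nu}$ is a copy of $H_\ell$. The proof in \cite{GJW} treats the zero
set of $\det[(\delta_j,(H_S-E)^{-1}\delta_k)]_{j,k}$ as finite, whereas this
determinant vanishes identically for parallel vectors. The survival of overlapping
singular spectra is a known effect: Simonov and Woracek \cite{SiW}, extending a
theorem of Kac, established it for star graphs.
\medskip

By Weyl's theorem, $H_{\lambda,\nu}$ has only countable spectrum outside
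$\sigma(H_0)$. The choice $B=\sigma(H_0)$ therefore turns both theorems into
criteria for $\sigma_{\scn}(H_{\lambda,\nu})=\emptyset$.

Like the proof in \cite{GJW}, ours follows Simon and Wolff \cite{SW} in removing
a Lebesgue null set of energies by spectral averaging. We average a different
object, and over both couplings at once. Let $P$ be the orthogonal projection onto
$\cH_S$ and let
\[
\mu_S^{(\lambda,\nu)}(A):=\tr\big(P\,\one_A[H_{\lambda,\nu}]\,P\big).
\]

\begin{theorem}[Spectral averaging]\label{avg}
There is a finite set $\cN$, determined by $H_S,\delta_\ell,\delta_r$, with the
following property. If $A\subset\rr\setminus\cN$ is a Borel set and $\cL(A)=0$,
then $\mu_S^{(\lambda,\nu)}(A)=0$ for a.e.\ $(\lambda,\nu)$.
\end{theorem}

\noindent{\bf Remark 1.} The couplings in \eqref{H} have no sign, so averaging
theorems for positive perturbations, such as those of \cite{SW,LT}, do not apply
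directly. The argument of \cite{GJW}, the only earlier one we know, solves for the
Green's functions, averages them by residues, classifies the energies at which the
averages diverge, and eliminates these by combining the left and right averages
with a decoupling argument. We replace all of this by two observations about the
Feshbach matrix. Averaging over a coupling is dominated by rotating the
corresponding self-energy through $45^\circ$ (Lemma \ref{ray}). After the rotation,
the inverse of the matrix is bounded independently of the reservoirs
(Lemma \ref{sector}). The Feshbach formula is standard (see \cite{DJ}), and the
idea of estimating a spectral average by making the coupling complex is also old
(see \cite{KS,CH}).

\smallskip\noindent{\bf Remark 2.} The proof of Theorem \ref{avg} does not use
\eqref{connected}, and it applies without change to any finite number of
reservoirs.
\medskip

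The one-parameter averaging theorem of \cite{GJW}, Theorem 1.4 there, is not
needed for Theorem \ref{main}, but it follows easily. Let
$\mu_\varphi^{(\lambda,\nu)}$ be the spectral measure of $H_{\lambda,\nu}$ and
$\varphi$.

\begin{corollary}\label{onepar}
For a.e.\ $\nu$, the measure $\int_\rr\mu_{\delta_\ell}^{(\lambda,\nu)}d\lambda$
is absolutely continuous on $\rr\setminus\cN$. If $\delta_\ell,\delta_r$ are
linearly independent, so is $\int_\rr\mu_{\chi_\ell}^{(\lambda,\nu)}d\lambda$. The
same holds with $(\ell,\lambda)$ and $(r,\nu)$ interchanged.
\end{corollary}

\section{Proofs}

\subsection{Basic formulas}

For $z\in\cc$ and $\zeta=(\zeta_\ell,\zeta_r)\in\cc^2$ define an operator on
$\cH_S$ by
\[
K(z,\zeta):=H_S-z-\sum_j\zeta_j(\delta_j,\cdot\,)\delta_j .
\]
It satisfies
\begin{equation}\label{diss}
-\Im(\psi,K(z,\zeta)\psi)=\Im z\,\|\psi\|^2+\sum_j\Im\zeta_j\,|(\delta_j,\psi)|^2 .
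\end{equation}
Hence, if $\Im z>0$ and $\Im\zeta_j\ge0$, then $K(z,\zeta)$ is invertible and its
inverse has positive imaginary part. It is likewise invertible if all the signs are
reversed. Put $\zeta(z):=(\lambda^2g_\ell(z),\nu^2g_r(z))$. To a vector
$\psi=\psi_\ell\oplus\psi_S\oplus\psi_r$ we attach the finite $\cH_S$-valued measure
\[
dm_\psi:=\lambda\,\psi_\ell\,d\mu_\ell\;\delta_\ell+\nu\,\psi_r\,d\mu_r\;\delta_r .
\]

Let $z\notin\rr$ and $\phi=(H_{\lambda,\nu}-z)^{-1}\psi$. The reservoir components
of $(H_{\lambda,\nu}-z)\phi=\psi$ read
\begin{equation}\label{res}
\phi_\ell(x)=\frac{\psi_\ell(x)-\lambda(\delta_\ell,\phi_S)}{x-z},\qquad
\phi_r(x)=\frac{\psi_r(x)-\nu(\delta_r,\phi_S)}{x-z}.
\end{equation}
Inserting them into the sample component gives the Feshbach formula
\begin{equation}\label{fesh}
P(H_{\lambda,\nu}-z)^{-1}\psi
=K(z,\zeta(z))^{-1}\Big(\psi_S-\int_\rr\frac{dm_\psi(x)}{x-z}\Big).
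\end{equation}
Taking $\psi\in\cH_S$, we obtain
\begin{equation}\label{borel}
\int_\rr\frac{d\mu_S^{(\lambda,\nu)}(x)}{x-z}=\tr K(z,\zeta(z))^{-1}.
\end{equation}

The next lemma describes the vectors that $\mu_S^{(\lambda,\nu)}$ does not detect.
Let
\[
\mathcal D:=\{\psi\in\cH\,|\,P(H_{\lambda,\nu}-z)^{-1}\psi=0
\text{ for all }z\notin\rr\}.
\]

\begin{lemma}\label{dark}
\begin{enumerate}
\item[\rm(1)] $\psi\in\mathcal D$ if and only if $\psi_S=0$ and $m_\psi=0$. In that
case $\mu_\psi^{(\lambda,\nu)}=|\psi_\ell|^2\mu_\ell+|\psi_r|^2\mu_r$. In
particular, $\mathcal D=\{0\}$ if $\lambda\nu\ne0$ and $\delta_\ell,\delta_r$ are
linearly independent.
\item[\rm(2)] If $\lambda\nu\neq0$, $B$ is not obstructed and
$\mu_{S,\scn}^{(\lambda,\nu)}(B)=0$, then $\one_B^{\scn}[H_{\lambda,\nu}]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Borel transform of $m_\psi$ tends to zero as $z\to i\infty$, and it vanishes
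on $\cc\setminus\rr$ only if $m_\psi=0$. So the equivalence follows from
\eqref{fesh}. For $\psi\in\mathcal D$, \eqref{res} gives
$(H_{\lambda,\nu}-z)^{-1}\psi=(H_0-z)^{-1}\psi$, which identifies the spectral
measure.

(2) The hypothesis says that $P\,\one_B^{\scn}[H_{\lambda,\nu}]=0$. Since
$\one_B^{\scn}[H_{\lambda,\nu}]$ commutes with the resolvent, every $\psi$ in its
range lies in $\mathcal D$. If $\delta_\ell,\delta_r$ are independent we are done.
Otherwise, by (1), each $|\psi_j|^2\mu_j$ is singular continuous and carried by $B$,
so $\psi_j\mu_j$ is absolutely continuous with respect to
$\mu_{j,\scn}{\upharpoonright}_B$. As $B$ is not obstructed, the two terms of
$m_\psi$ are mutually singular. Their sum is zero, so both vanish and $\psi=0$.
\end{proof}

\subsection{Proof of Theorem \ref{easy}}

Let $\mathcal S$ consist of $\sigma(H_S)$ and the zeros of the rational function in
\eqref{connected}. This is a finite set. Let $\lambda\nu\ne0$ and
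$E\in\cM\setminus\mathcal S$. By symmetry we may assume that $E\in\cM_\ell$.

Suppose that $K(E,\zeta(E+i0))\psi=0$. Then \eqref{diss} gives
$(\delta_\ell,\psi)=0$, and so $\psi=c\,(H_S-E)^{-1}\delta_r$ for some $c\in\cc$.
Pairing with $\delta_\ell$ and using $E\notin\mathcal S$, we get $c=0$. Thus
$K(E,\zeta(E+i0))$ is invertible, and \eqref{borel} has a finite boundary value at
$E$. By Fact 2,
\begin{equation}\label{onM}
\mu_{S,\scn}^{(\lambda,\nu)}(\cM)=0\qquad\text{whenever }\lambda\nu\neq0 .
\end{equation}
Fact 2 also gives $\mu_{j,\scn}(\cM)=0$. If $B\setminus\cM$ is countable, then $B$
is therefore null for $\mu_{S,\scn}^{(\lambda,\nu)}$ and not obstructed, and
Lemma \ref{dark}(2) applies. \qed

\subsection{Proof of Theorem \ref{main}}

(1) Apply Theorem \ref{avg} to $A=B\setminus(\cM\cup\cN)$. Since $\cN$ is finite,
this and \eqref{onM} give $\mu_{S,\scn}^{(\lambda,\nu)}(B)=0$ for a.e.\
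$(\lambda,\nu)$. Now use Lemma \ref{dark}(2).

(2) The claim is clear for $(\lambda,\nu)=(0,0)$. Otherwise write
$\delta_r=c\,\delta_\ell$, let $m\neq0$ be the minimum of the measures
$\mu_{j,\scn}{\upharpoonright}_B$, and put $f_j=dm/d\mu_j\le1$. The vector
$\psi=c\nu f_\ell\oplus0\oplus(-\lambda f_r)$ is non-zero and has $m_\psi=0$. By
Lemma \ref{dark}(1), its spectral measure is absolutely continuous with respect to
$m$. Hence $\psi\in\Ran\one_B^{\scn}[H_{\lambda,\nu}]$. \qed

\subsection{Proof of Theorem \ref{avg}}

For $g\in\cc_+$ put $\hat g:=e^{i\pi/4}g$ if $\Re g\ge0$, and
$\hat g:=e^{-i\pi/4}g$ if $\Re g<0$. In both cases $\hat g$ lies in the sector
\[
\Gamma:=\{w\in\cc_+\,|\,|\Re w|\le\Im w\}.
\]
We average with the finite measure
\[
d\rho(\lambda):=\frac{2|\lambda|^3}{\pi(1+\lambda^8)}\,d\lambda,
\]
which has the same null sets as $\cL$.

\begin{lemma}\label{ray}
If $u\ge0$ is harmonic on $\cc_+$ and $g\in\cc_+$, then
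$\int_\rr u(\lambda^2g)\,d\rho(\lambda)\le u(\hat g)$.
\end{lemma}

\begin{proof}
For $w\in\cc_+$, set $v(w)=u(g\sqrt w)$ if $\Re g\ge0$ and
$v(w)=u(g\sqrt{\bar w})$ if $\Re g<0$, with the principal square root. The argument
of $u$ stays in $\cc_+$, so $v$ is non-negative and harmonic. Moreover,
$v(i)=u(\hat g)$ and $v(x+i0)=u(g\sqrt x)$ for $x>0$. Apply Fact 3, discard the
integral over $x<0$, and substitute $x=\lambda^4$.
\end{proof}

For $J\subset\{\ell,r\}$, let $\Pi_J$ be the orthogonal projection in $\cH_S$ onto
$\{\delta_j\,|\,j\in J\}^\perp$. We define $\cN$ as the set of all eigenvalues of the
four compressions $\Pi_JH_S{\upharpoonright}_{\Ran\Pi_J}$.

\begin{lemma}\label{sector}
If $E\in\rr\setminus\cN$, then
$\displaystyle\limsup_{\epsilon\searrow0}\,\sup_{\zeta\in\Gamma^2}
\|K(E+i\epsilon,\zeta)^{-1}\|<\infty$.
\end{lemma}

\begin{proof}
If not, there are $\epsilon_n\searrow0$, $\zeta_n\in\Gamma^2$ and unit vectors
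$\psi_n\in\cH_S$ with $K(E+i\epsilon_n,\zeta_n)\psi_n\to0$. Passing to a
subsequence, we may assume that $\psi_n\to\psi$, $\|\psi\|=1$. By \eqref{diss},
\[
|\zeta_{n,j}|\,|(\delta_j,\psi_n)|^2
\le\sqrt2\,\Im\zeta_{n,j}\,|(\delta_j,\psi_n)|^2\to0 .
\]
Let $J=\{j\,|\,(\delta_j,\psi)=0\}$, so that $\psi\in\Ran\Pi_J$. For $j\notin J$ we
get $\zeta_{n,j}\to0$, while for $j\in J$ we have $\Pi_J\delta_j=0$. Therefore
\[
\Pi_J(H_S-E)\psi=\lim_{n\to\infty}\Pi_JK(E+i\epsilon_n,\zeta_n)\psi_n=0,
\]
which contradicts $E\notin\cN$.
\end{proof}

To finish the proof, consider the finite measure
\[
\overline\mu:=\iint\mu_S^{(\lambda,\nu)}\,d\rho(\lambda)\,d\rho(\nu).
\]
(The integrand is weakly continuous in $(\lambda,\nu)$, so its value on any Borel
set is measurable.) Fix $z\in\cc_+$. The function
$u(\zeta):=\Im\tr K(z,\zeta)^{-1}$ is non-negative on $\cc_+^2$ and harmonic in each
variable. Using \eqref{borel}, and then Lemma \ref{ray} once in each variable, we
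find
\begin{align*}
\Im\int_\rr\frac{d\overline\mu(x)}{x-z}
&=\iint u\big(\lambda^2g_\ell(z),\nu^2g_r(z)\big)\,d\rho(\lambda)\,d\rho(\nu)\\
&\le u\big(\widehat{g_\ell(z)},\widehat{g_r(z)}\big)
\le\dim\cH_S\cdot\sup_{\zeta\in\Gamma^2}\|K(z,\zeta)^{-1}\| .
\end{align*}
By Lemma \ref{sector} and Fact 2, the singular part of $\overline\mu$ is carried by
$\cN$. So $\overline\mu(A)=0$ for every Lebesgue null Borel set
$A\subset\rr\setminus\cN$, which means that $\mu_S^{(\lambda,\nu)}(A)=0$ for a.e.\
$(\lambda,\nu)$. \qed

\subsection{Proof of Corollary \ref{onepar}}

Replacing $d\lambda$ by $d\rho(\lambda)$ does not change the null sets of the
averaged measures. Let $z\in\cc_+$, $g=g_\ell(z)$ and
$w=(\delta_\ell,(H_{0,\nu}-z)^{-1}\delta_\ell)$. By the resolvent identity,
\[
(\varphi,(H_{\lambda,\nu}-z)^{-1}\varphi)=-\frac1{p+\lambda^2q},\qquad
(p,q)=\begin{cases}(-1/w,\,g),&\varphi=\delta_\ell,\\
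(-1/g,\,w),&\varphi=\chi_\ell .\end{cases}
\]
Here $p,q\in\cc_+$, and the angle between $p$ and $\hat q$ is at most $3\pi/4$.
Lemma \ref{ray} therefore bounds the $\rho$-average of the imaginary part by
\[
|p+\hat q|^{-1}\le\frac{\sqrt2}{\max(|p|,|q|)}\le\sqrt2\,\max(|g|,|g|^{-1}).
\]
By Fact 2, outside $\cN$ the singular part of
$\int\mu_\varphi^{(\lambda,\nu)}d\rho(\lambda)$ is carried by
$A:=\rr\setminus(\cM_0\cup\cN)$. This set does not depend on $\nu$, and $\cL(A)=0$ by
Fact 1. Theorem \ref{avg} gives $\one_A[H_{\lambda,\nu}]P=0$ for a.e.\
$(\lambda,\nu)$. For such couplings $\mu_{\delta_\ell}^{(\lambda,\nu)}(A)=0$ and
$\Ran\one_A[H_{\lambda,\nu}]\subset\mathcal D$. If $\delta_\ell,\delta_r$ are
independent and $\lambda\nu\neq0$, then $\mathcal D=\{0\}$, and so
$\mu_{\chi_\ell}^{(\lambda,\nu)}(A)=0$ as well. Fubini's theorem completes the
proof. \qed

\end{document}
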